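\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Mass-supercritical equations on $\T$]{A Note on Global Existence for Mass-Supercritical Schr\"odinger and KdV Equations on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$. We prove that the defocusing Schr\"odinger equation with nonlinearity $|u|^{2k}u$ is globally well-posed in $H^s(\T)$ for $s>\frac23-\frac2{3k}$. We prove the same for the defocusing KdV equation with nonlinearity $\partial_x(u^{2k+1})$ for $s>\frac{11}{14}-\frac3{7k}$. The proof combines the I-method with an estimate of the high frequencies against the energy density of the low frequencies. In particular, the septic Schr\"odinger equation has a global flow on an entire Sobolev space carrying its Gibbs measure.
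\end{abstract}

\maketitle

\section{Introduction \& Statement of Results}

This note concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+u_{xx}=|u|^{2k}u,\qquad u(0)=\phi,
\end{equation}
and, for real-valued $u$, the defocusing generalized Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+u_{xxx}=\partial_x(u^{2k+1}),\qquad u(0)=\phi .
\end{equation}
Here $x\in\T=\R/2\pi\Z$ and $k\ge3$ is an integer. We write $n=2k+2$ and $F(u)=|u|^{2k}u$. Both equations conserve the mass and the energy,
\[
\|u\|_{L^2}^2\qquad\text{and}\qquad \frac12\|u_x\|_{L^2}^2+\frac1n\|u\|_{L^n}^n .
\]
Both have scaling exponent $s_c=\frac12-\frac1k>0$, so they are mass-supercritical. Our aim is to construct global solutions of infinite energy.

Bourgain \cite{B1} proved that \eqref{nls} is locally well-posed in $H^s(\T)$ for $s>s_c$. For \eqref{kdv}, local well-posedness holds for $s>\frac12$; see Colliander--Keel--Staffilani--Takaoka--Tao \cite{C2}, and Molinet--Tanaka \cite{MT} for large data and unconditional uniqueness. We use these results in the following form. The existence time is bounded below on bounded subsets of $H^s$. The solution lies in $C_tH^s$, is unique in the class of the local theory, and depends continuously on $\phi$. By energy conservation, solutions are global for $s\ge1$, and smooth data give smooth global solutions \cite{B1,St}.

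Below the energy space, the global theory on $\T$ has been developed up to the mass-critical power $k=2$. Its starting point for the quintic Schr\"odinger equation is the following result.

\begin{thm}[\cite{B3}]\label{bour}
There is $s^*<\frac12$ such that \eqref{nls} with $k=2$ is globally well-posed in $H^s(\T)$ for all $s>s^*$.
\end{thm}

The significance of $\frac12$ is that the Gibbs measure lives on $\bigcap_{s<1/2}H^s$. An invariant measure argument \cite{B2} produces global solutions for almost every datum, whereas Theorem \ref{bour} covers all of them. The exponent was lowered to $\frac49$ in \cite{DPST}, to $\frac25$ in \cite{LWX}, to $\frac13$ in \cite{D}, and recently to $0$ in \cite{XYZ}.

For the quartic KdV equation, global well-posedness was proved for $s>\frac56$ in \cite{C2}. Bao--Wu \cite{BW} extended this to $s\ge\frac12$ and treated the quintic equation for $s>\frac59$. The authors of \cite{C2} expected their method to reach $s>\frac{13}{14}-\frac1{7k}$ for \eqref{kdv}. They left this open for $k\ge3$, because the energy does not control the low frequencies in $L^2$. Mass-supercritical powers have been treated on Euclidean space, for instance in \cite{LY,SZ,W}. On $\T$, we know of no earlier deterministic global result for infinite-energy data, for either equation with $k\ge3$.

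We now outline the argument. As usual in the I-method \cite{C1}, we rescale to a circle of length $\sim L$, on which a modified energy with cut-off $N$ has size one. The rescaled mass is of order $L^{2s_c}$, so the low frequencies should not be measured in $L^2$. Moreover, the high frequencies never leave: they go around the circle many times, and meet the large low-frequency part on every turn.

We split the solution into low and high frequencies and show that, on average in time, the high-frequency mass is spread evenly with respect to the energy density of the low part. This comes from a bilinear virial identity of Planchon--Vega type \cite{PV}. Such identities were used with the I-method on $\T$ by Dodson \cite{D}, and our translation-uniform formulation follows Ifrim--Tataru \cite{IT}. The idea of using the low-frequency energy density as a weight is due to Su--Zhao \cite{SZ} and Wang \cite{W}, on $\R^3$ and $\R^2$. We then remove the nonresonant part of the energy increment by a normal form, in the spirit of \cite{C3,LWX,BW}. The decomposition is arranged so that every remainder can be estimated without using the mass.

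Our main results are as follows.

\begin{thm}\label{main}
Let $k\ge3$ and $s>s_k:=\frac23-\frac2{3k}$. Then \eqref{nls} is globally well-posed in $H^s(\T)$. If $s<1$, then
\[
\|u(t)\|_{H^s}\le C(\|\phi\|_{H^s},k,s,\theta)\,\langle t\rangle^{\theta}
\qquad\text{for every}\quad\theta>\frac{s(1-s)(k+2)}{6k(s-s_k)} .
\]
\end{thm}

\begin{thm}\label{main2}
Let $k\ge3$ and $s>s_k':=\frac{11}{14}-\frac3{7k}$. Then \eqref{kdv} is globally well-posed in $H^s(\T)$. If $s<1$, the same bound holds for every $\theta>\frac{s(1-s)(k+2)}{7k(s-s_k')}$.
\end{thm}

Since $s_3=\frac49$ and $s_4=\frac12$, Theorem \ref{bour} extends past the mass-critical power.

\begin{cor}
The septic equation \eqref{nls} is globally well-posed in $H^s(\T)$ for $s>\frac49$. In particular, every datum in $\bigcap_{s<1/2}H^s$ has a global solution. This set has full Gibbs measure and contains all functions of bounded variation. The nonic equation is globally well-posed in the whole range $s>\frac12$ in which $H^s(\T)$ is an algebra.
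\end{cor}

\begin{remark}
Neither theorem reaches the threshold of the local theory, and we do not claim that $s_k$ or $s_k'$ is optimal. Heuristically, a Schr\"odinger wave packet at frequency $N$ may exchange energy of order $N^{-3}$ with the low frequencies on each of its $\sim LN$ turns. The exponent $s_k$ corresponds to $LN^{-2}\sim1$. We do not know how to prevent these exchanges from adding up.
\end{remark}

We end this section with notation. Let $\T_L=\R/2\pi L\Z$ with $L\ge1$. Fix constants $\delta,\gamma,\ep$, chosen in this order and depending only on $k$, with
\[
\ep\ll\gamma\ll\delta^4\ll1 .
\]
Implicit constants may depend on $k$, $s$ and these numbers, but not on $L$, $N$ or the length of the time interval.

A \emph{scale} is a number $(1+\ep)^j$ with $j=0,1,2,\dots$. Let $P_{\le M}$ have symbol $\chi(\xi/M)$, where $\chi$ is smooth and even, equals $1$ on $[-1,1]$, and is supported in $[-1-\ep,1+\ep]$. For a scale $M>1$, let $P_{\pm M}$ be the positive and negative frequency parts of $P_{\le M}-P_{\le M/(1+\ep)}$. Put $P_0=P_{\le1}$. We call $u_\zeta=P_\zeta u$ the \emph{block} with center $\zeta$ and \emph{size} $M=\max(1,|\zeta|)$. If $\zeta\ne0$, its spectrum lies in $|\xi-\zeta|\le\ep M$.

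An \emph{average} of $f$ is a function $\kappa*f$ with $\|\kappa\|_{L^1(\R)}\lesssim1$. Thus $P_{\le M}u$ and $u_\zeta$ are averages of $u$. For $\zeta\neq0$, the functions $u_\zeta$ and $M^{-1}\partial_xu_\zeta$ are averages of each other. We write $f^y=f(\cdot+y)$. All of our space-time estimates for products hold uniformly when the factors are translated in $x$ independently. By the inequalities of Minkowski and Jensen, they therefore survive when factors are replaced by averages.

\section{Proof of Theorem \ref{main}}\label{s2}

We may assume $s<1$. Let $a_1$ be smooth, even and positive away from the origin, with $a_1(\xi)=\xi^2$ for $|\xi|\le2$ and $a_1(\xi)=4|\xi|^{2s}$ for $|\xi|\ge4$. Given a scale $N$, put $a(\xi)=N^2a_1(\xi/N)$ and
\[
\E(u)=\frac12\|a(D)^{1/2}u\|_{L^2(\T_L)}^2+\frac1n\|P_{\le N}u\|_{L^n(\T_L)}^n .
\]
The theorem follows from the next almost-conservation law, which is proved in Sections \ref{s3} and \ref{s4}.

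\begin{prop}\label{growth}
Let $s_k<s<1$, let $N$ be sufficiently large, and let $1\le L\le N^2$. Suppose $u$ is a smooth solution of \eqref{nls} on $[0,T]\times\T_L$ with $\E(u(t))\le1$ for all $t\in[0,T]$. Then
\[
|\E(u(T))-\E(u(0))|\lesssim\Bigl(1+\frac TL\Bigr)N^{-2}(\log N)^{2n}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof constants may also depend on an upper bound for $\|\phi\|_{H^s}$. Suppose first that $\phi$ is smooth, and fix $T_0\ge1$. The function $\tilde u(t,x)=L^{-1/k}u(t/L^2,x/L)$ solves \eqref{nls} on $\T_L$. Since $a(\xi)\lesssim N^{2-2s}|\xi|^{2s}$ and $H^s(\T)\subset L^n(\T)$, we have
\[
\E(\tilde u(0))\lesssim N^{2(1-s)}L^{-2(s-s_c)}+L^{-2(1-s_c)} .
\]
Take $L=C_0N^\beta$, where $\beta=\frac{1-s}{s-s_c}$ and $C_0$ is so large that $\E(\tilde u(0))\le\frac12$. The condition $s>s_k$ says exactly that $\beta<2$. Hence $L\le N^2$ for large $N$.

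By Proposition \ref{growth} and continuity, $\E(\tilde u(t))\le1$ on $[0,T_0L^2]$ provided that
\[
T_0LN^{-2}(\log N)^{2n}\ll1 .
\]
This holds for a scale $N\lesssim T_0^{\frac1{2-\beta}+}$. Splitting at frequency $N$ and interpolating, we find
\[
\|\tilde u(t)\|_{\dot H^s}\lesssim\|\tilde u(t)\|_{L^2}^{1-s}+1\lesssim L^{s_c(1-s)} .
\]
We undo the scaling and obtain
\begin{equation}\label{apriori}
\sup_{0\le t\le T_0}\|u(t)\|_{H^s}\lesssim L^{s(1-s_c)},\qquad L\lesssim T_0^{\frac{\beta}{2-\beta}+}.
\end{equation}
Since $\frac\beta{2-\beta}=\frac{1-s}{3(s-s_k)}$ and $1-s_c=\frac{k+2}{2k}$, this is the stated bound.

For general $\phi\in H^s$, approximate by smooth data. The bound \eqref{apriori} gives a common local existence time for the approximations at every point of $[0,T_0]$. Finitely many applications of continuous dependence then give the solution, and the bound, on $[0,T_0]$. Negative times follow by time reversal.
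\end{proof}

\section{Space-Time Estimates}\label{s3}

In this section and the next we assume the hypotheses of Proposition \ref{growth}. Space-time norms are taken over $[0,T]\times\T_L$, and $\|\cdot\|_q$ is a spatial norm, bounded uniformly in time. Set
\[
\Theta=1+T/L,\qquad\text{so that}\qquad T\le\Theta L\le\Theta N^2 .
\]
A block is \emph{high} if its size satisfies $M\gtrsim N$. Constants in our conclusions may depend on the constant in this condition; only finitely many such constants occur.

\subsection{Preliminary bounds}\label{s31}
Define
\[
c_M=a(M)^{-1/2},\qquad B_M=\max(1,M/N)^{\frac1{6k}},\qquad b_M=\min(M,N)^{-1/2}B_M .
\]
Thus $c_M\sim M^{-1}$ for $M\le N$, and $c_M\sim N^{-1}(N/M)^s$ for $M\ge N$. Note that $s>\frac49$ and $\frac12-s<\frac1{6k}$. The bound $\E\le1$ and Bernstein's inequality give
\begin{equation}\label{blocks}
\|u_\zeta\|_2\lesssim c_M,\qquad\|u_\zeta\|_\infty\lesssim M^{1/2}c_M\lesssim b_M\qquad(\zeta\ne0).
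\end{equation}
Sobolev embedding on unit intervals gives $\|P_{\le N}u\|_\infty\lesssim1$. Hence $P_{\le M}u$, and every block of size at most $M$, is $O(B_M)$ in $L^\infty$.

Put $W_M=u-P_{\le M}u$. Interpolating in \eqref{blocks} and summing a geometric series, we get
\begin{equation}\label{tail}
\|W_M\|_q^q\lesssim c_M^2\,b_M^{\,q-2},\qquad2\le q\le4k+2 .
\end{equation}
Suppose $u_\zeta$ has size $M\ge10n$. Let $M'$ be the largest scale not exceeding $M/(4n)$, and put $U=P_{\le M'}u$. Then $P_\zeta F(U)=0$. Therefore
\begin{equation}\label{para}
P_\zeta F(u)\ \text{ is an average of }\ F(u)-F(U)=O\bigl(|U|^{2k}|W_{M'}|+|W_{M'}|^{2k+1}\bigr).
\end{equation}
In particular, $\|P_\zeta F(u)\|_2\lesssim B_M^{2k}c_M$.

\begin{lem}\label{str}
For $\zeta\ne0$ we have $\|u_\zeta\|_{L^4_tL^\infty_x}^4\lesssim\Theta N\max(M,N)c_M^4$. In particular, high blocks satisfy
\begin{equation}\label{L6}
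\|u_\zeta\|_{L^6_{t,x}}^6\lesssim\Theta NMc_M^6 .
\end{equation}
\end{lem}

\begin{proof}
For $M<10n$ this follows from \eqref{blocks}. Otherwise we use the short-time Strichartz estimate of \cite{BGT}. For $|t|\le L/M$, Poisson summation shows that the kernel of $e^{it\partial_x^2}$ on $\T_L$, smoothly truncated to frequencies $\lesssim M$, is $O(|t|^{-1/2})$. By the $TT^*$ argument, the linear flow maps $L^2$ at these frequencies to $L^4_tL^\infty_x$ on intervals of length $L/M$.

Duhamel's formula and \eqref{para} then bound $u_\zeta$ by $O(c_M)$ in this norm on every interval of length $\min(B_M^{-2k},L/M)$. The number of such intervals needed to cover $[0,T]$ is $O(\Theta N\max(M,N))$. Finally, \eqref{L6} follows from $\|f\|_6^6\le\|f\|_\infty^4\|f\|_2^2$.
\end{proof}

\subsection{Interaction of two densities}

\begin{lem}\label{two}
Suppose smooth real functions on $[0,T]\times\T_L$ satisfy $\partial_t\rho_i+\partial_xj_i=r_i$ for $i=1,2$. Write $[f]=\|f\|_{L^\infty_tL^1_x}$. Then
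\[
\Bigl|\iint(j_1\rho_2-\rho_1j_2)\Bigr|\lesssim[\rho_1][\rho_2]+\Theta\bigl([j_1][\rho_2]+[\rho_1][j_2]\bigr)+\|r_1\|_{L^1_{t,x}}[\rho_2]+[\rho_1]\|r_2\|_{L^1_{t,x}} .
\]
\end{lem}

\begin{proof}
Let $h$ be the periodic sawtooth function with $|h|\le\frac12$, whose derivative is the Dirac mass minus $\frac1{2\pi L}$. Differentiate $\iint h(x-x')\rho_1(x)\rho_2(x')\,dx\,dx'$ in time, integrate by parts, and integrate over $[0,T]$.
\end{proof}

For a block $z=u_\zeta$ with $\zeta\neq0$, put $f=P_\zeta F(u)$. Then
\begin{equation}\label{mass}
\partial_t|z|^2+\partial_xj=2\Im(\bar zf),\qquad j=2\Im(\bar zz_x)=2\zeta|z|^2+2\ep M\Im(\bar z\,(\kappa*z)).
\end{equation}
Here $\|\kappa\|_{L^1}$ is bounded by an absolute constant, because the spectrum of $z$ lies in $|\xi-\zeta|\le\ep M$. In the absorption arguments below, $C$ denotes absolute constants, while $C'$ may depend on $\ep$ and the other fixed parameters.

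\subsection{The weighted estimate}

\begin{lem}\label{weight}
Let $z=u_\zeta$ be a high block, and let $R$ be the largest scale not exceeding $\ep\min(M,N)$. Put $v=P_{\le R}u$ and $e=\frac12|v_x|^2+\frac1n|v|^n$. Then
\[
X^2:=\sup_y\iint e\,|z^y|^2\lesssim\Theta c_M^2,\qquad\|zf\|_{L^1_{t,x}}\lesssim\Theta Mc_M^2 .
\]
\end{lem}

\begin{proof}
Since $R\sim N$, we have $[e]+\|v\|_\infty\lesssim1$. In particular $|v|^{4k}\lesssim e$. In \eqref{para} we have $\|U-v\|_\infty\lesssim b_M$. So Cauchy--Schwarz and \eqref{tail} give
\begin{equation}\label{zf}
\|zf\|_{L^1_{t,x}}\lesssim T^{1/2}c_MX+Tc_M^2b_M^{2k}\lesssim M\Theta^{1/2}c_MX+\Theta Mc_M^2 .
\end{equation}
It therefore suffices to bound $X$, which is finite because $u$ is smooth.

The low part solves $iv_t+v_{xx}=F(v)+g$, where $g=P_{\le R}F(u)-F(v)$. Hence
\[
\partial_te+\partial_xq=-\Re(\bar v_tg),\qquad q=-\Re(\bar v_xv_t).
\]
We estimate $g$ as in \cite{CET}. The kernel $\kappa_R$ of $P_{\le R}$ is real and has integral one. So $d_y=u^{-y}-v$ satisfies $\int\kappa_R(y)d_y\,dy=0$. When we expand $F(u^{-y})$ about $v$, the linear term therefore drops out, and
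\[
|g|\lesssim\int|\kappa_R(y)|\bigl(|d_y|^2+|d_y|^{2k+1}\bigr)\,dy .
\]
Now $d_y=W_R^{-y}+(v^{-y}-v)$, and $\|v^{-y}-v\|_2\lesssim|y|$. With \eqref{tail} this gives
\begin{equation}\label{g}
\|g\|_1\lesssim\int|\kappa_R(y)|(N^{-2}+y^2)\,dy\lesssim N^{-2}.
\end{equation}
By \eqref{tail} again, $\|F(u)-F(v)\|_2\lesssim N^{-1}$. Bernstein's inequality then gives
\begin{equation}\label{PF}
P_{\le R}F(u)=P_{\le R}F(v)+O_{L^\infty}(N^{-1/2}).
\end{equation}

Recall that $v_t=i(v_{xx}-P_{\le R}F(u))$. It follows that $[q]\lesssim N$. By Lemma \ref{str} and H\"older's inequality in time, a nonzero block of size $M'\le R$ is $O(\Theta N^2/M')$ in $L^1_tL^\infty_x$. Summing over these blocks, we get $\|v_t\|_{L^1_tL^\infty_x}\lesssim\Theta N^3$. Together with \eqref{g}, this shows that
\[
\|v_tg\|_{L^1_{t,x}}\lesssim\Theta N .
\]
Next, $v_{xx}=R\,\kappa*v_x$ for a kernel with $\|\kappa\|_{L^1}\le C$. By this and \eqref{PF},
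\[
\iint|z^y|^2|q|\le\|z^yv_x\|_{L^2_{t,x}}\|z^yv_t\|_{L^2_{t,x}}\le CRX^2+C'X\bigl(X+T^{1/2}N^{-1/2}c_M\bigr).
\]

Apply Lemma \ref{two} with $\rho_1=|z^y|^2$ and $\rho_2=e$. The last term in \eqref{mass} contributes at most $C\ep MX^2$. Using \eqref{zf} and $R\le\ep M$, and taking the supremum over $y$, we arrive at
\[
2MX^2\le C\ep MX^2+C'\bigl(X^2+M\Theta^{1/2}c_MX+\Theta Mc_M^2\bigr).
\]
Since $\ep$ is small and $N$ is large, this implies $X^2\lesssim\Theta c_M^2$.
\end{proof}

\begin{lem}\label{prod}
Let $u_\zeta$ be a high block of size $M$, and let $u_{\zeta'}$ be any block of size $M'\lesssim M$. For fixed $p\ge n$,
\begin{equation}\label{W}
\iint|u_\zeta|^2|u_{\zeta'}|^p\lesssim\Theta c_M^2B_M^p .
\end{equation}
If $M'\le M$ and $|\zeta-\zeta'|\ge\gamma M$, then
\begin{equation}\label{B}
\|u_\zeta\,\partial_xu_{\zeta'}\|_{L^2_{t,x}}\lesssim\Theta^{1/2}c_M\,M'c_{M'} .
\end{equation}
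When $\zeta'\ne0$, this is equivalent to $\|u_\zeta u_{\zeta'}\|_{L^2_{t,x}}\lesssim\Theta^{1/2}c_Mc_{M'}$.
\end{lem}

\begin{proof}
Take $R$, $v$ and $e$ as in Lemma \ref{weight}. If $M'\le R/2$, then $u_{\zeta'}$ is an average of $v$. Both claims follow from that lemma, since $|v|^p+|v_x|^2\lesssim e$.

Otherwise $u_{\zeta'}$ is also high. Then $\|u_{\zeta'}\|_\infty\lesssim N^{-1/2}B_M$, which gives \eqref{W} because $T\le\Theta N^2$. For \eqref{B}, let $Y=\sup_y\|u_\zeta^yu_{\zeta'}\|_{L^2_{t,x}}$. Apply Lemma \ref{two} to the two mass densities, and bound both source terms by Lemma \ref{weight}. By \eqref{mass},
\[
2|\zeta-\zeta'|Y^2\le C\ep MY^2+C'\Theta Mc_M^2c_{M'}^2 .
\]
Since $\ep\ll\gamma$, the first term on the right can be absorbed.
\end{proof}

\section{Proof of Proposition \ref{growth}}\label{s4}

For $M\gtrsim N$, put $A_M=\Theta N^{-2}(N/M)^{1/5}$. Since $s>\frac49$ and $B_M^{2k}\sim(M/N)^{1/3}$, we have
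\begin{equation}\label{AM}
\Theta c_M^2B_M^{4k}+\Theta(NM)^{1/2}c_M^3B_M^{2k}+\Theta NMc_M^4B_M^{2k}\lesssim A_M .
\end{equation}
Also, the sum of $(\log M)^{2n}A_M$ over all scales $M\gtrsim N$ is $O(\Theta N^{-2}(\log N)^{2n})$.

\subsection{Reduction to a single box}\label{s41}
Let $\iota_j=(-1)^{j+1}$. For functions $f_j=\sum_\xi\hat f_j(\xi)e^{i\xi x}$, define
\[
\Lambda(\sigma;f_1,\dots,f_n)=2\pi L\sum_{\iota_1\xi_1+\dots+\iota_n\xi_n=0}\sigma(\xi)\prod_{\iota_j=1}\hat f_j(\xi_j)\prod_{\iota_j=-1}\overline{\hat f_j(\xi_j)} .
\]
Put $\Omega=\sum\iota_j\xi_j^2$ and $\Psi=\sum\iota_ja(\xi_j)$. Differentiating and symmetrizing, we get
\begin{equation}\label{dE}
\frac{d\E}{dt}=\frac in\Lambda(\Psi;u,\dots,u)-\frac in\Lambda(\Omega;P_{\le N}u,\dots,P_{\le N}u)+\mathcal R,
\qquad\mathcal R=\Im\int\overline{F(P_{\le N}u)}\,P_{\le N}F(u).
\end{equation}
We expand in blocks and call a tuple $(\zeta_1,\dots,\zeta_n)$ a \emph{box}. If all sizes are at most $N$, then $\Psi=\Omega$. These boxes cancel the second term of \eqref{dE} exactly.

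Fix one of the remaining boxes whose frequency support meets the hyperplane $\sum\iota_j\xi_j=0$. Write $\Lambda(\sigma)$ for the form evaluated on its blocks. Relabel the blocks, together with their signs, so that the sizes satisfy $M:=M_1\ge\dots\ge M_n$. Then $M>N$ and $M_2\ge M/(4n)$.

We use $\xi_2,\dots,\xi_n$ as coordinates on the hyperplane. They range over $|\xi_j-\zeta_j|\le2\ep M_j$, or over $|\xi_j|\le2$ if $\zeta_j=0$. On this region $\xi_1=\zeta_1+O(\ep M)$. Let $S(A)$ be the class of symbols on the region which satisfy
\[
|\partial^\alpha\sigma|\lesssim_\alpha A\prod_{j\ge2}M_j^{-\alpha_j}\qquad\text{for all }\alpha .
\]
For example, $\xi_j\in S(M_j)$ and $a(\xi_j)\in S(a(M_j))$ for every $j\ge1$. If $\sigma\in S(A)$ and $|\sigma|\gtrsim A$, then $1/\sigma\in S(1/A)$.

Let $\sigma\in S(A)$, and let the $f_j$ have spectra in the given blocks. Smooth truncation and Fourier inversion give
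\begin{equation}\label{ker}
\Lambda(\sigma;f_1,\dots,f_n)=\int_{\R^{n-1}}K(y)\int f_1\prod_{j\ge2}f_j^{y_j}\,dx\,dy,\qquad\int(1+M|y_2|)|K(y)|\,dy\lesssim A .
\end{equation}
Here the factors with $\iota_j=-1$ are conjugated. Thus such a form obeys every H\"older estimate for products, with an extra factor $A$.

\begin{lem}\label{div}
On each box we can write $\Psi=\sigma\Omega+\rho$, where $\sigma\in S(1)$ and $\int_0^T|\Lambda(\rho)|\,dt\lesssim A_M$.
\end{lem}

We first show that the lemma implies Proposition \ref{growth}. By the equation,
\begin{equation}\label{nf}
i\Lambda(\sigma\Omega)=-\frac d{dt}\Lambda(\sigma)-i\sum_j\iota_j\Lambda_j(\sigma),
\end{equation}
where $\Lambda_j$ is obtained by replacing $u_{\zeta_j}$ with $P_{\zeta_j}F(u)$. At $t=0$ and $t=T$ we have $|\Lambda(\sigma)|\lesssim c_M^2B_M^{2k}\lesssim A_M$. There are $O((\log M)^n)$ boxes with largest size $M$. So these boundary terms and the terms $\Lambda(\rho)$ are acceptable.

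It remains to treat $\mathcal R$ and the $\Lambda_j(\sigma)$, which have degree $4k+2$ in $u$. Expand all their inputs in blocks, and let $M_*$ be the largest size. A term vanishes unless its two largest sizes are comparable. In $\Lambda_j(\sigma)$ we have $M_*\gtrsim M>N$. In $\mathcal R$, the terms with $M_*\le N/(4n)$ add up to $\Im\int|F(U)|^2=0$, where $U$ is the sum of the blocks of those sizes. So $M_*\gtrsim N$ in all remaining terms.

By \eqref{ker}, H\"older's inequality and \eqref{W} with $p=4k$, the time integral of each such term is $O(\Theta c_{M_*}^2B_{M_*}^{4k})=O(A_{M_*})$. For each $M_*$ there are $O((\log M_*)^{2n})$ terms, counting the choice of the original box. Summing over $M_*$ proves the proposition.

We now prove Lemma \ref{div}. Blocks which are not mentioned are placed in $L^\infty$, at a cost $O(B_M)$ each. In lower bounds for $|\Omega|$, the constants in $O(\cdot)$ depend only on $k$.

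\subsection{At most three large frequencies}
Suppose that $M_4\le\delta M_3$ or $M_3\le\delta M$. In either case $M_4\le\delta M$.

If $\iota_1=\iota_2$, then $|\Omega|\ge\xi_1^2+\xi_2^2-\xi_3^2-O(\delta^2M^2)\ge M^2/2$. We take $\sigma=\Psi/\Omega$ and $\rho=0$.

Assume from now on that $\iota_1=-\iota_2$. Write $a(\xi)=\alpha(\xi^2)$, and put
\[
\sigma_0=\int_0^1\alpha'\bigl(\tau\xi_1^2+(1-\tau)\xi_2^2\bigr)\,d\tau\in S\bigl(a(M)/M^2\bigr).
\]
Then $a(\xi_1)-a(\xi_2)=\sigma_0(\xi_1^2-\xi_2^2)$. Consequently
\[
\Psi=\sigma_0\Omega+\rho_0,\qquad\rho_0=\sum_{j\ge3}\iota_j\bigl(a(\xi_j)-\sigma_0\xi_j^2\bigr)\in S(a(M_3)).
\]

\subsubsection{$M_4\le\delta M_3$}
Choose $l\in\{1,2\}$ with $\iota_l=\iota_3$. The other one of $\xi_1,\xi_2$ equals $\xi_l+\xi_3+O(M_4)$. Therefore
\[
\Omega=-2\iota_3\xi_l\xi_3+O(MM_4),\qquad\text{so}\qquad|\Omega|\gtrsim MM_3 .
\]
Also $\Omega\in S(MM_3)$, since $\xi_1-\xi_2\in S(M_3)$. We take $\sigma=\sigma_0+\rho_0/\Omega$ and $\rho=0$.

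\subsubsection{$M_4>\delta M_3$ and $M_3\le\delta M$}\label{s422}
We take $\sigma=\sigma_0$ and $\rho=\rho_0$. If $M_3\ge1/\delta$, then $\zeta_3,\zeta_4\ne0$. Apply \eqref{B} to the pairs of blocks $(1,3)$ and $(2,4)$. This gives the bound
\[
a(M_3)\,\Theta c_M^2c_{M_3}c_{M_4}B_M^{2k}\lesssim\Theta c_M^2B_M^{2k}\lesssim A_M .
\]
If $M_3<1/\delta$, then $\rho=\sum_{j\ge3}\xi_j\rho_j$ with $\rho_j\in S(1)$. By \eqref{B}, and by \eqref{W} with $p=4k-2$, the $j$-th term is bounded by
\[
\|u_{\zeta_1}\partial_xu_{\zeta_j}\|_{L^2_{t,x}}\Bigl\|u_{\zeta_2}\prod_{l\ne1,2,j}u_{\zeta_l}\Bigr\|_{L^2_{t,x}}\lesssim\Theta c_M^2B_M^{2k}\lesssim A_M .
\]

\subsection{At least four large frequencies}
In the remaining cases $M_4>\delta^2M$. Note that $\Psi\in S(c_M^{-2})$.

\subsubsection{$M_6>\gamma M$}
Take $\sigma=0$, and apply \eqref{L6} to six blocks. This gives $\Theta NMc_M^4B_M^{2k}\lesssim A_M$.

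\subsubsection{$M_6\le\gamma M<M_5$}
Suppose $\zeta_1,\dots,\zeta_5$ were all within $\gamma M$ of $\zeta_1$. Then $\sum\iota_j\xi_j$ would be an odd multiple of $\zeta_1$ up to an error $O(\gamma M)$, and could not vanish. So \eqref{B} applies to one pair among these five blocks. Take $\sigma=0$, and apply \eqref{L6} to the other three. This gives $\Theta(NM)^{1/2}c_M^3B_M^{2k}\lesssim A_M$.

\subsubsection{$M_5\le\gamma M$ and $\iota_1+\dots+\iota_4\ne0$}
Arrange the four largest centers as $x_1\le x_2\le x_3\le x_4$. Suppose first that $x_3-x_1$ and $x_4-x_2$ are both at least $\gamma M$. Take $\sigma=0$ and apply \eqref{B} twice. This gives $\Theta c_M^2B_M^{2k}\lesssim A_M$.

Otherwise three of the centers lie within $\gamma M$ of a number $\zeta$ with $|\zeta|\ge\delta^2M$. Let $\nu\in\{\pm1,\pm3\}$ be the sum of their signs, and let $\iota$ be the fourth sign. The fourth frequency equals $-\iota\nu\zeta+O(\gamma M)$. Hence
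\[
\Omega=\nu(1+\iota\nu)\zeta^2+O(\gamma M^2).
\]
Since $\nu+\iota\ne0$, we have $\iota\nu\ne-1$. As $\gamma\ll\delta^4$, it follows that $|\Omega|\gtrsim M^2$. We take $\sigma=\Psi/\Omega$ and $\rho=0$.

\subsubsection{$M_5\le\gamma M$ and $\iota_1+\dots+\iota_4=0$}\label{s434}
Call the four largest frequencies $\mu_1,\dots,\mu_4$, ordered so that their signs are $+,-,+,-$. Put
\[
d=\mu_1-\mu_2,\qquad d'=\mu_3-\mu_2,\qquad\mu'=\mu_2+d+d'=\mu_4-\sum_{j\ge5}\iota_j\xi_j .
\]
Let $\tilde a$ agree with $a$ for $\delta^2M/2\le|\xi|\le2M$, and satisfy $|\tilde a^{(l)}|\lesssim a(M)M^{-l}$ on $\R$. Define
\[
\sigma=\frac12\int_0^1\!\!\int_0^1\tilde a''(\mu_2+\tau d+\tau'd')\,d\tau\,d\tau'\in S\bigl(a(M)/M^2\bigr).
\]
Then
\[
a(\mu_1)-a(\mu_2)+a(\mu_3)-a(\mu')=-2dd'\sigma=\sigma\bigl(\mu_1^2-\mu_2^2+\mu_3^2-\mu'^2\bigr).
\]
The remainder is therefore
\[
\rho=a(\mu')-a(\mu_4)-\sigma(\mu'^2-\mu_4^2)+\sum_{j\ge5}\iota_j\bigl(a(\xi_j)-\sigma\xi_j^2\bigr)=\sum_{j\ge5}\xi_j\rho_j,
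\]
where $\rho_j\in S\bigl(a(M)/M+a(M_j)/M_j\bigr)$. Observe that
\[
\bigl(a(M)/M+a(M_j)/M_j\bigr)M_jc_{M_j}\lesssim c_M^{-1}.
\]
Apply \eqref{B} to $u_{\zeta_1}\partial_xu_{\zeta_j}$, and \eqref{L6} to blocks $2$, $3$ and $4$. This gives $\Theta(NM)^{1/2}c_M^3B_M^{2k}\lesssim A_M$. The proofs of Lemma \ref{div} and Proposition \ref{growth} are complete. \qed

\section{Proof of Theorem \ref{main2}}

We use the same functional $\E$. The analogue of Proposition \ref{growth} is the following.

\begin{prop}\label{growth2}
Let $\frac12<s<1$, let $N$ be sufficiently large, and let $1\le L\le N$. Suppose $u$ is a smooth real solution of \eqref{kdv} on $[0,T]\times\T_L$ with $\E(u(t))\le1$ for all $t\in[0,T]$. Then
\[
|\E(u(T))-\E(u(0))|\lesssim\Bigl(1+\frac TL\Bigr)N^{-3/2}(\log N)^n .
\]
\end{prop}

Granting this, we repeat Section \ref{s2} with $\tilde u(t,x)=L^{-1/k}u(t/L^3,x/L)$ and $L=C_0N^\beta$. The time interval is now $[0,T_0L^3]$, so we need $T_0L^2N^{-3/2}(\log N)^n\ll1$. The condition $s>s_k'$ says exactly that $\beta<\frac34$. Thus $L\le N$ for large $N$, and we may take
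\[
L\lesssim T_0^{\frac{2\beta}{3-4\beta}+},\qquad\frac{2\beta}{3-4\beta}=\frac{2(1-s)}{7(s-s_k')} .
\]
As before, $\|u(t)\|_{H^s}\lesssim L^{s(1-s_c)}$ on $[0,T_0]$, and Theorem \ref{main2} follows.

We turn to the proposition. Now $T\le\Theta N$. Since $s>\frac12$, we have $\|W_M\|_\infty\lesssim M^{1/2}c_M$ and $\|u\|_\infty\lesssim1$. Hence \eqref{blocks}--\eqref{para} hold with $B_M=1$. So do \eqref{g} and \eqref{PF}, whose proofs did not use the equation. In this section we put
\[
A_M=\Theta M^{3/2}c_M^3\sim\Theta N^{-3/2}(N/M)^{3s-3/2}.
\]
It suffices to bound the contribution of each box by $O(A_M)$, and that of $\mathcal R$ by $O(A_N)$.

\subsection{Space-time estimates}
Let $z=u_\zeta$ be a high block. It solves $z_t+z_{xxx}=f$, where $f=\partial_xP_\zeta F(u)$ and $\|f\|_2\lesssim Mc_M$. For $|t|\le L/M^2$, Poisson summation bounds the Airy kernel at frequency $\sim M$ by $O((M|t|)^{-1/2})$. Since $L\lesssim M$, it follows as in Lemma \ref{str} that $z$ is $O(M^{-1/4}c_M)$ in $L^4_tL^\infty_x$ on each interval of length $L/M^2$. Summing over $O(\Theta M^2)$ intervals gives
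\begin{equation}\label{L6k}
\|z\|_{L^6_{t,x}}^6\lesssim\Theta Mc_M^6 .
\end{equation}

Define $R$, $v$, $e$, $g$ and $X$ as in Lemma \ref{weight}, and let $G=-v_{xx}+F(v)$. Then $v_t=\partial_x(G+g)$, and the two local conservation laws are
\begin{align*}
\partial_t|z|^2+\partial_xj&=2\Re(\bar zf),& j&=2\Re(\bar zz_{xx})-|z_x|^2,\\
\partial_te+\partial_xq&=-G_xg,& q&=-v_xv_t-\tfrac12G^2-Gg .
\end{align*}
As in \eqref{mass}, $j$ equals $-3\zeta^2|z|^2$ up to terms which contribute at most $C\ep M^2X^2$ when integrated against $e$. We have $[j]\lesssim M^2c_M^2$ and $[q]\lesssim N^2$. Bernstein's inequality gives $\|G_x\|_\infty\lesssim N^{5/2}$. So \eqref{g} yields $\|G_xg\|_{L^1_{t,x}}\lesssim\Theta N^{3/2}$. The proof of \eqref{zf} gives
\[
\|zf\|_{L^1_{t,x}}\lesssim M^{3/2}\Theta^{1/2}c_MX+\Theta Mc_M^2 .
\]
Finally,
\[
|q|\le|v_x||v_{xxx}|+|v_x||\partial_xP_{\le R}F(u)|+C\bigl(|v_{xx}|^2+|F(v)|^2+|P_{\le R}F(u)|^2\bigr).
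\]
By \eqref{PF}, this implies $\iint|z^y|^2|q|\le CR^2X^2+C'N(X^2+\Theta c_M^2)$. Lemma \ref{two} now gives
\[
3M^2X^2\le C\ep M^2X^2+C'\bigl(NX^2+M^{3/2}\Theta^{1/2}c_MX+\Theta M^2c_M^2\bigr).
\]
Hence $X^2\lesssim\Theta c_M^2$ and $\|zf\|_{L^1_{t,x}}\lesssim\Theta M^2c_M^2$.

The proof of Lemma \ref{prod} then applies with $3|\zeta^2-\zeta'^2|$ in place of $2|\zeta-\zeta'|$. It shows that \eqref{B} holds whenever $M'\le(1-\gamma)M$. Moreover, $|u|^p\lesssim e+N^{-p/2}$ for $p\ge n$. Summing over blocks, we obtain
\begin{equation}\label{Wk}
\iint|W_M|^2|u|^p\lesssim\Theta c_M^2,\qquad M\gtrsim N,\quad p\ge n .
\end{equation}

\subsection{Decomposition of the symbol}
Define $\Lambda$ with all $\iota_j=1$. Put $m(\xi)=\xi a(\xi)$, $\Psi=\sum m(\xi_j)$ and $\Omega=\sum\xi_j^3$. Then \eqref{dE} holds with $i$ replaced by $-i$, and with
\[
\mathcal R=\int F(P_{\le N}u)\,\partial_xP_{\le N}F(u).
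\]
In place of \eqref{nf} we have $i\Lambda(\sigma\Omega)=\frac d{dt}\Lambda(\sigma)-\sum_j\Lambda_j(\sigma)$, where $\Lambda_j$ now has $\partial_xP_{\zeta_j}F(u)$ in the $j$-th slot. We check that Lemma \ref{div} holds with the new $A_M$. The boundary terms are then $O(c_M^2)=O(A_M)$.

Let $\tilde m$ be an odd function which agrees with $m$ for $\delta^2M/2\le|\xi|\le2M$ and satisfies $|\tilde m^{(l)}|\lesssim a(M)M^{1-l}$. The fundamental theorem of calculus, applied to $\tilde m$, gives
\[
m(\xi_1)+m(\xi_2)=(\xi_1+\xi_2)m_{12},\qquad m_{12}\in S(a(M)).
\]
If $M_4>\delta M_3$, we obtain $m_{34}\in S(a(M_3))$ in the same way. (For $M_3<1/\delta$, simply use $m(\xi)=\xi^3$.) We also write $Q_{ij}=\xi_i^2-\xi_i\xi_j+\xi_j^2$.

\subsubsection{$M_4\le\delta M_3$}
Here $\Omega=3\xi_1\xi_2\xi_3+O(M^2M_4)$, so $|\Omega|\gtrsim M^2M_3$. Both $\Omega$ and $\Psi$ lie in $S(M^2M_3)$. Take $\sigma=\Psi/\Omega$ and $\rho=0$.

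\subsubsection{$M_4>\delta M_3$ and $M_3\le\delta M$}
Eliminating $\xi_1+\xi_2$, we find
\begin{align*}
\Psi&=(\xi_3+\xi_4)(m_{34}-m_{12})+\sum_{j\ge5}\xi_j\bigl(a(\xi_j)-m_{12}\bigr),\\
\Omega&=(\xi_3+\xi_4)(Q_{34}-Q_{12})+\sum_{j\ge5}\xi_j\bigl(\xi_j^2-Q_{12}\bigr).
\end{align*}
Take $\sigma=(m_{12}-m_{34})/(Q_{12}-Q_{34})\in S(a(M)/M^2)$. Then $m_{12}-\sigma Q_{12}=m_{34}-\sigma Q_{34}$. Therefore $\rho=\sum_{j\ge5}\xi_j\rho_j$ with $\rho_j\in S(a(M_3))$.

If $M_3\ge1/\delta$, apply \eqref{B} to the pairs $(1,3)$ and $(2,4)$, and use $\|\partial_xu_{\zeta_j}\|_\infty\lesssim M^{3/2}c_M$. This gives $O(A_M)$. If $M_3<1/\delta$, argue as in Section \ref{s422}, with \eqref{Wk} in place of \eqref{W}.

\subsubsection{$M_4>\delta^2M$ and $M_5>\gamma M$}
Take $\sigma=0$, and note that $\Psi\in S(Mc_M^{-2})$. If $M_6>\gamma M$, then \eqref{L6k} gives $\Theta M^2c_M^4\lesssim A_M$.

If $M_6\le\gamma M$, then $M_5\le(1-\gamma)M$. Indeed, five numbers of the form $\pm M+O(\gamma M)$ cannot have sum $O(\gamma M)$. Apply \eqref{B} to the pair $(1,5)$, and \eqref{L6k} to blocks $2$, $3$ and $4$. This gives $O(A_M)$.

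\subsubsection{$M_4>\delta^2M$ and $M_5\le\gamma M$}
Put $\mu'=-\xi_1-\xi_2-\xi_3=\xi_4+\sum_{j\ge5}\xi_j$, and
\[
d_1=\xi_1+\xi_2,\quad d_2=\xi_1+\xi_3,\quad d_3=\xi_2+\xi_3,\qquad
\sigma=\frac16\int_{[-\frac12,\frac12]^3}\tilde m'''(\tau\cdot d)\,d\tau\in S\bigl(a(M)/M^2\bigr).
\]
Since $\tilde m$ is odd, evaluating the integral gives
\[
m(\xi_1)+m(\xi_2)+m(\xi_3)+m(\mu')=-3d_1d_2d_3\sigma=\sigma\bigl(\xi_1^3+\xi_2^3+\xi_3^3+\mu'^3\bigr).
\]
As in Section \ref{s434}, it follows that $\rho=\sum_{j\ge5}\xi_j\rho_j$, now with $\rho_j\in S(a(M))$. Apply \eqref{B} to $u_{\zeta_1}\partial_xu_{\zeta_j}$, and \eqref{L6k} to blocks $2$, $3$ and $4$. Since $M_jc_{M_j}\lesssim Mc_M$, this gives $O(A_M)$.

\subsection{Terms of degree $4k+2$}
These terms now contain a derivative, which must be moved off the two largest frequencies. Let $M'$ be the largest scale not exceeding $M/(100n^2)$, and put
\[
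U=P_{\le M'}u,\qquad W=u-U,\qquad V=F'(U).
\]
Then $P_{\zeta_1}$ and $P_{\zeta_2}$ annihilate $U$ and $F(U)$. In particular, $u_{\zeta_1}$ and $u_{\zeta_2}$ are averages of $W$.

Call a product \emph{harmless} if it consists of two averages of $W$, $4k-1$ averages of $u$, and one factor which is $O(M^{3/2}c_M)$ in $L^\infty$. The last factor may be $U_x$, or $\partial_xu_{\zeta_j}$, or $M$ times an average of $W$. By \eqref{Wk}, a harmless product is $O(A_M)$ in $L^1_{t,x}$, uniformly under translations of its factors.

For $P=P_{\zeta_1}$, $P_{\zeta_2}$, or for $P=P_{\le N}$ when $M=N$, the kernel $\kappa$ of $\partial_xP$ satisfies $\int|y\kappa(y)|\,dy\lesssim1$. We have
\begin{equation}\label{comm}
\partial_xP(VW)=V\partial_xPW-\int_0^1\!\!\int y\,\kappa(y)\,V_x^{-\tau y}\,W^{-y}\,dy\,d\tau .
\end{equation}

Consider $\Lambda_j(\sigma)$, written in the form \eqref{ker}. For $j\ge3$, write
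\[
\partial_xP_{\zeta_j}F(u)=P_{\zeta_j}(VU_x)+\partial_xP_{\zeta_j}\bigl(F(u)-F(U)\bigr).
\]
Both parts give harmless products, since the second is $O(M)$ times an average of terms containing $W$.

For $j=1,2$, expand $F(U+W)$ in powers of $W$. The constant term is annihilated, and the terms of degree at least two are harmless. For the linear term we use \eqref{comm}, whose last part is harmless. What remains of $\Lambda_1(\sigma)+\Lambda_2(\sigma)$ is
\[
\int K(y)\int\Bigl(V\,\partial_xu_{\zeta_1}\,u_{\zeta_2}^{y_2}+V^{y_2}\,u_{\zeta_1}\,\partial_xu_{\zeta_2}^{y_2}\Bigr)\prod_{j\ge3}u_{\zeta_j}^{y_j}\,dx\,dy .
\]
Replacing $V^{y_2}$ by $V$ produces a harmless error, because $\int M|y_2K|\,dy\lesssim1$. The expression in parentheses then becomes $V\partial_x(u_{\zeta_1}u_{\zeta_2}^{y_2})$. An integration by parts leaves only harmless products.

Finally, consider $\mathcal R$. Take $M=N$ and $P=P_{\le N}$, so that
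\[
\mathcal R=\int F(U+PW)\,\partial_xPF(U+W),\qquad PF(U)=F(U).
\]
Expand in powers of $W$. The constant term is $\int F(U)\partial_xF(U)=0$. The linear term is $\int V(PW-W)\partial_xF(U)$, which vanishes because $V\partial_xF(U)$ has spectrum in $|\xi|<N$. Terms of degree at least three are harmless. A quadratic term with both copies of $W$ in the same factor is harmless once the derivative is placed on $F(U)$.

The only other quadratic term is $\int V\,PW\,\partial_xP(VW)$. By \eqref{comm}, up to harmless products it equals
\[
\int V^2\,PW\,\partial_xPW=-\int VV_x(PW)^2,
\]
which is harmless as well. This proves Proposition \ref{growth2}. \qed

\begin{thebibliography}{99}

\bibitem{BW} J. Bao and Y. Wu, \emph{Global well-posedness for periodic generalized Korteweg--de Vries equation}, arXiv:1308.4835.

\bibitem{B1} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

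\bibitem{B2} J. Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{B3} J. Bourgain, \emph{A remark on normal forms and the ``I-method'' for periodic NLS}, J. Anal. Math. 94 (2004), 125--157.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{C1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{C2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Multilinear estimates for periodic KdV equations, and applications}, J. Funct. Anal. 211 (2004), 173--218.

\bibitem{C3} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Resonant decompositions and the I-method for the cubic nonlinear Schr\"odinger equation on $\R^2$}, Discrete Contin. Dyn. Syst. 21 (2008), 665--686.

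\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{DPST} D. De Silva, N. Pavlovi\'c, G. Staffilani and N. Tzirakis, \emph{Global well-posedness for a periodic nonlinear Schr\"odinger equation in 1D and 2D}, Discrete Contin. Dyn. Syst. 19 (2007), 37--65.

\bibitem{D} B. Dodson, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\T$}, arXiv:2607.02257.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023), e31.

\bibitem{LY} Z. Lee and X. Yu, \emph{Low-regularity global well-posedness for the one-dimensional, defocusing, septic nonlinear Schr\"odinger equation}, arXiv:2407.07234.

\bibitem{LWX} Y. Li, Y. Wu and G. Xu, \emph{Global well-posedness for the mass-critical nonlinear Schr\"odinger equation on $\T$}, J. Differential Equations 250 (2011), 2715--2736.

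\bibitem{MT} L. Molinet and T. Tanaka, \emph{Refined bilinear Strichartz estimates with application to the well-posedness of periodic generalized KdV type equations}, arXiv:2207.08725.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{St} G. Staffilani, \emph{On solutions for periodic generalized KdV equations}, Internat. Math. Res. Notices (1997), 899--917.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830.

\bibitem{W} J. Wang, \emph{Global well-posedness and scattering for defocusing nonlinear Schr\"odinger equations on $\R^2$ at almost critical regularity}, arXiv:2612.17276.

\bibitem{XYZ} F. Xu, B. Yang and L. Zhang, \emph{Sharp Strichartz estimates and global well-posedness for the periodic quintic nonlinear Schr\"odinger equation}, arXiv:2612.46708.

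\end{thebibliography}

\end{document}
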